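\documentclass[prd,aps,nofootinbib,eqsecnum]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}

\begin{document}

\title{A sum rule for the ergoregion instability of ultra-compact objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Growth rates of the ergoregion instability have so far been computed one model at a time. We show that their sum is controlled by the black hole which the object imitates. Let a stationary, axisymmetric, non-absorbing object approach a Kerr black hole of any spin $0<a<M$. For every azimuthal number $m\ge1$, the sum of the growth rates of its scalar modes is asymptotically at least $(4\pi)^{-1}\sum_l\int_0^{m\Omega_H}\ln(1+Z_{lm})\,d\omega$, where $Z_{lm}$ is the superradiant amplification factor of the black hole. The bound holds uniformly over all interiors. If the interior corotates, the bound is the exact limit, and the integrand gives the distribution of growth over frequency. We also bound the instability timescale in terms of the maximum redshift. The proofs use no slow-rotation, WKB or low-frequency approximation, and no separation of variables inside the object.
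\end{abstract}

\maketitle

\section{Introduction}

The massive dark objects seen in X-ray binaries, galactic nuclei and gravitational-wave events are well described by Kerr black holes (BHs). Observations probe only the exterior, however, and a horizonless body with nearly the same exterior is hard to exclude \cite{review}. Gravastars \cite{MM} and boson stars \cite{KKL} are the standard examples.

Stability provides a test. Friedman argued that an ergoregion without a horizon is unstable \cite{Friedman}. Moschidis proved, under a unique continuation hypothesis, that scalar waves on such a spacetime can have unbounded local energy \cite{Moschidis}. Neither result gives a growth rate, and the rate decides whether the instability matters. It is very small for uniform-density stars \cite{CS,YE}. Cardoso, Pani, Cadoni and Cavagli\`a \cite{CPCC} found it to be much larger for gravastars and boson stars. They quote timescales between $0.1$ seconds and a week for masses of $1$--$10^6M_\odot$ and $J>0.4M^2$. Their computation concerns particular models, and rests on slow-rotation or separable approximations to the metric and mainly on the WKB method.

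Later work on growth rates has also proceeded by models. It includes other gravastars, some of which are stable \cite{CR}, rapidly rotating bosonic stars \cite{Siemonsen} and strangeon stars \cite{Xia}. The best understood case is the Kerr geometry cut off by a mirror at tortoise radius $r_*^0\to-\infty$ \cite{Vilenkin,MPF,MCDP,ZCM}. There the wave equation separates. Vilenkin \cite{Vilenkin} and Maggio {\it et al.}\ \cite{MCDP} found for each multipole a ladder of modes with
\be
\delta(\re\omega)\simeq\frac{\pi}{|r_*^0|}\,,\qquad
\im\omega\simeq\frac{\ln(1+Z_{lm})}{4|r_*^0|}\,,
\label{mirror}
\ee
where $Z_{lm}$ is the amplification factor of the BH. A real interior may delay waves by any amount, mix multipoles and rotate differentially. Equation (\ref{mirror}) then no longer applies.

In this paper we identify a measure of the instability which survives these changes. Let $\omega_n$ be the unstable scalar frequencies with azimuthal number $m$, and let $\Omega_H$ be the angular velocity of the horizon. Define
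\be
\Gamma_m=\sum_n\im\omega_n\,,\qquad
\Gamma_m^{\rm K}=\frac1{4\pi}\sum_{l\ge m}\int_0^{m\Omega_H}\ln\left[1+Z_{lm}(\sigma)\right]d\sigma\,.
\label{defG}
\ee
For objects approaching a Kerr BH with $0<a<M$, we prove that
\be
\liminf\Gamma_m\ge\Gamma_m^{\rm K}>0\quad\mbox{for every interior},\qquad
\lim\Gamma_m=\Gamma_m^{\rm K}\quad\mbox{for corotating interiors}.
\label{main}
\ee
Thus every sufficiently good mimicker of a rotating subextremal BH is unstable already at $m=1$, and no lossless interior can reduce the total growth rate in the limit. To our knowledge, no model-independent growth rate was known before.

The closest earlier result is Eq.~(\ref{mirror}), whose formal sum over the ladder is $\Gamma_m^{\rm K}$. Equation (\ref{main}) is also analogous to the Bode integral of control theory, which relates a logarithmic gain to a sum over unstable poles \cite{FL}. We use two existing bodies of theory: the indefinite-metric treatment of the Klein-Gordon equation \cite{LNT,Gerard}, and the Kerr estimates of Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRSR3,DRSR}.

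Section \ref{sec:structure} defines the backgrounds and collects the facts about Kerr that we need. Section \ref{sec:lower} proves an exact inequality between amplification and growth, and deduces the lower bound. Section \ref{sec:upper} proves the equality. Section \ref{sec:time} deals with timescales, and Sect.~\ref{sec:disc} discusses the scope of the results. We set $G=c=1$ and fix $m\ge1$ throughout.

\section{Structure of the backgrounds}\label{sec:structure}

\subsection{Horizonless objects}

By an {\it object} we mean a spacetime $\mathbb R\times\Sigma$ with metric
\be
ds^2=-\alpha^2dt^2+h_{ik}(dx^i-\zeta\Phi^idt)(dx^k-\zeta\Phi^kdt)\,.
\ee
The three-manifold $\Sigma$ is connected, and outside a compact set it is the exterior of a ball in $\mathbb R^3$. The field $\Phi=\partial_\phi$ generates a circle action, which is the usual rotation at large $r$. The lapse $\alpha>0$, the frame dragging $\zeta$ and the Riemannian metric $h$ are Lipschitz and independent of $t$ and $\phi$. At large $r$ they are smooth, with $\alpha-1$ and $h_{ik}-\delta_{ik}$ of order $1/r$ and $\zeta=O(r^{-3})$; each derivative gains a factor $1/r$. We allow $\Sigma$ to have a smooth compact boundary with a Dirichlet or Neumann condition. No field equation or energy condition is imposed.

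For $\psi\propto e^{im\phi}$ the massless Klein-Gordon equation is
\be
(\partial_t+im\zeta)^2\psi=\alpha\nabla\cdot(\alpha\nabla\psi)\,.
\label{KG}
\ee
The right side is elliptic, so bounds on time derivatives give local bounds on space derivatives. Norms $\|\cdot\|$ of functions on $\Sigma$ refer to the measure $d\mu=\alpha^{-1}dV_h$.

For a real axisymmetric function $\xi$ on $\Sigma$, put $D_\xi=\partial_t+im\xi$. The energy density associated with $\partial_t+\xi\Phi$ is
\be
e_\xi=|D_\xi\psi|^2+\alpha^2|\nabla\psi|^2-m^2(\zeta-\xi)^2|\psi|^2\,.
\ee
Since $|\nabla\psi|^2\ge|\nabla|\psi||^2+m^2|\psi|^2/|\Phi|^2$, we have
\be
e_\xi\ge|D_\xi\psi|^2+\alpha^2|\nabla|\psi||^2
\label{pos}
\ee
wherever $\partial_t+\xi\Phi$ is causal. Where it is uniformly timelike, $e_\xi$ controls all of $\alpha^2|\nabla\psi|^2$, and hence $|\psi|^2$ locally. Multiplying Eq.~(\ref{KG}) by $w\overline{D_\xi\psi}$, with $w$ a real axisymmetric weight, gives
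\be
\frac d{dt}\int w\,e_\xi\,d\mu=-2\int\alpha^2\left[mw\nabla\xi\cdot\im(\bar\psi\nabla\psi)+\nabla w\cdot\re(\overline{D_\xi\psi}\,\nabla\psi)\right]d\mu\,.
\label{balance}
\ee
In particular the Killing energy $E=\int e_0\,d\mu$ is conserved.

\subsection{The Kerr geometry}

Fix $0<a<M$. Put $\Delta=r^2-2Mr+a^2$, with larger root $r_+$, and $b=r^2+a^2$. Then $\Omega_H=a/b(r_+)$. A prime denotes $\partial_*=\partial/\partial r_*$, where $dr_*/dr=b/\Delta$. For $\Psi=\sqrt b\,\psi$, Eq.~(\ref{KG}) reads
\be
\Big(\partial_t+\frac{ima}b\Big)^2\Psi-\Psi''+\frac{(\sqrt b)''}{\sqrt b}\Psi
+\frac\Delta{b^2}\left[-\nabla^2_{S^2}-2iam\partial_t-a^2\sin^2\theta\,\partial_t^2\right]\Psi=0\,.
\label{kerr}
\ee
At real frequency $\sigma$, that is for $\partial_t=-i\sigma$, the bracket has an orthonormal eigenbasis $S_l(\sigma)$, $l\ge m$, which depends smoothly on $\sigma$. The radial equation is $u''+Q_lu=0$. Here $Q_l$ is real, $Q_l=\sigma^2+O(r^{-2})$ at infinity, and $Q_l=k^2+O(\Delta)$ at the horizon, with
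\be
k=\sigma-m\Omega_H\,.
\ee
For $\sigma k\ne0$ there are solutions $e^{\pm i\sigma r_*}[1+O(1/r)]$ at infinity and $e^{\pm ikr_*}[1+O(\Delta)]$ at the horizon. The error terms keep these orders when differentiated in $\sigma$ or $r_*$.

By mode stability on the real axis \cite{Whiting,SR}, no nonzero solution is both purely ingoing at the horizon and purely outgoing at infinity. Hence there are solutions, smooth in $\sigma$, with
\be
u_l^{\rm in}\sim\begin{cases}{\cal T}e^{-ikr_*}\\ e^{-i\sigma r_*}+{\cal R}_le^{i\sigma r_*}\end{cases}
\qquad
u_l^{\rm up}\sim\begin{cases}e^{ikr_*}+\tilde{\cal R}_le^{-ikr_*}&r_*\to-\infty\,,\\ \tilde{\cal T}e^{i\sigma r_*}&r_*\to+\infty\,.\end{cases}
\ee
The Wronskian relations give
\be
|{\cal R}_l|^2=|\tilde{\cal R}_l|^2\equiv1+Z_{lm}\,,\qquad
\im\left(\overline{u_l^{\rm up}}\,{u_l^{\rm up}}'\right)=-kZ_{lm}=\sigma|\tilde{\cal T}|^2\,.
\label{wronsk}
\ee
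So $Z_{lm}$ is positive in the superradiant band $0<\sigma<m\Omega_H$ and negative outside its closure.

The field $\partial_t+(a/b)\Phi$ is timelike for all $r>r_+$. So are $\partial_t+\Omega_H\Phi$ near the horizon and $\partial_t$ far away. Interpolating, we fix a smooth $\xi(r)$, equal to $\Omega_H$ for $r\le r_1$ and to zero for $r\ge r_2$, such that $\partial_t+\xi\Phi$ is timelike for $r>r_+$. The radius $r_1>r_+$ may be as close to $r_+$ as we wish. The energy $H=\int e_\xi\,d\mu$ is equivalent to
\be
\int\Big(|D_\xi\Psi|^2+|\Psi'|^2+\frac\Delta{b^2}|\nabla_{S^2}\Psi|^2\Big)dr_*\,dS\,,
\label{Hequiv}
\ee
where $dS$ is the area element of the unit sphere. As $r_*\to-\infty$, the density of $H$ is at least $[1-o(1)](|D_\xi\Psi|^2+|\Psi'|^2)$.

We use the following result. Every Kerr solution with finite $H$ satisfies, for each compact set ${\cal K}\subset\{r>r_+\}$,
\be
\sup_{t\ge0}H(\psi(t))\le C_0H(\psi(0))\,,\qquad
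\int_0^\infty\|\psi(t)\|^2_{L^2({\cal K})}\,dt\le C_{\cal K}H(\psi(0))\,.
\label{DRSR}
\ee
These are the degenerate-energy estimates of Ref.~\cite{DRSR}, Theorems 7.1 and 7.2. We keep only the undifferentiated term of the integrated estimate, which has no loss at trapping. The theorems are stated for compactly supported data on horizon-crossing slices. They carry over to slices of constant $t$ because $\partial_t+\xi\Phi$ is Killing near the horizon, its horizon flux is bounded by the same theorems, and elsewhere the two slicings differ by a bounded time. They extend to all data of finite $H$ by density.

\subsection{The black hole limit}\label{sec:limit}

A sequence of objects $(\Sigma_j,g_j)$ {\it tends to Kerr} if the following conditions hold.

\medskip\noindent(a) $\Sigma_j$ is the union of a compact set and a Boyer-Lindquist region $r>r_+(1+\epsilon_j)$, with the same $t$ and $\phi$, and $\epsilon_j\to0$.

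\smallskip\noindent(b) $g_j\to g_{\rm K}$ smoothly on compact subsets of $r>r_+$.

\smallskip\noindent(c) Beyond some fixed radius, the Cartesian components of $g_j-g_{\rm K}$ and their first derivatives are bounded by $\delta_j/r^2$, with $\delta_j\to0$.

\medskip\noindent Condition (c) fixes the mass to be $M$. The spin and higher multipole moments may differ from their Kerr values. Nothing is assumed about the compact part, whose size, topology and geometry may vary freely with $j$. Constants $C$ below never depend on $j$.

To express causality, define $s(r)$ by
\be
s'=1-\frac{M^2}{2r^2}\,,\qquad s-r_*\to0\quad(r\to\infty)\,.
\label{defs}
\ee
In Kerr, $d(t\pm s)$ is timelike when $1-s'^2>a^2\Delta\sin^2\theta/b^2$. This holds with a margin of order $r^{-2}$, because $1-s'^2=M^2(r^2-M^2/4)/r^4$ and $\Delta\le r^2-M^2/4$. Hence, on any fixed region $s\ge{\rm const}$, the level sets of $t\pm s$ are spacelike for $g_j$ once $j$ is large.

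\section{Ergoregion instability for arbitrary interiors}\label{sec:lower}

\subsection{Unstable modes and radiated energy}\label{sec:modes}

Consider a single object. Let $X$ be the completion of the compactly supported Cauchy data $x=(\psi,\partial_t\psi)$ in the norm $\|x\|_X^2=\|\partial_t\psi\|^2+\|\alpha\nabla\psi\|^2$. In the Dirichlet case $\psi$ vanishes on the boundary. We identify data with solutions. This norm controls $\|\psi/(1+r)\|$, so $x\mapsto\zeta\psi$ is a compact map from $X$ to $L^2$. Moreover
\be
E(x)=\|x\|_X^2-m^2\|\zeta\psi\|^2\,.
\label{EX}
\ee
Write the evolution as $U(t)=e^{-iAt}$. By Eq.~(\ref{KG}), $A$ is a self-adjoint operator on $X$ plus a compact one, which comes from the term $m^2\zeta^2\psi$. Its nonreal spectrum therefore consists of isolated eigenvalues of finite multiplicity.

Let $X_u$ and $X_s$ be the sums of the generalized eigenspaces with $\im\omega>0$ and $\im\omega<0$. Solutions in $X_u$ decay as $t\to-\infty$, so $E=0$ on $X_u$. Equation (\ref{EX}) and compactness then show that $N_m=\dim X_u$ is finite. The same holds for $X_s$. Since $A$ is invertible on $X_u$, each $\psi$ in $X_u$ is the time derivative of another, and so is square integrable. Counting eigenvalues with multiplicity in Eq.~(\ref{defG}), we have
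\be
\left|\det U(t)|_{X_u}\right|=e^{\Gamma_mt}\,.
\ee

Call the object {\it marginal} if $X$ contains a nonzero time-independent solution. This is the same as saying that $E$ is degenerate. If $\zeta$ is replaced by $\lambda\zeta$, the object is marginal only when $\lambda^{-2}$ is an eigenvalue of a fixed compact operator. Marginality can therefore be removed with $\lambda$ arbitrarily close to $1$.

Under this change $\Gamma_m$ varies continuously. Indeed, $A$ changes by an operator of norm $O(|\lambda-1|)$, so nonreal eigenvalues move continuously. The condition $E=0$ bounds their number uniformly and gives $|\omega_n|\le m\lambda\sup|\zeta|$, so they can appear or disappear only at the real axis.

The next lemma is of a standard type \cite{LNT,Gerard}.

\begin{lemma}\label{lem:dec}
For a non-marginal object, $X=X_u\oplus X_s\oplus X_c$, where $X_c$ is invariant and $E$-orthogonal to $X_u\oplus X_s$. On $X_c$, $E$ is equivalent to $\|\cdot\|_X^2$. Each solution in $X_c$ tends to zero in $L^2_{\rm loc}$ along some sequence $t\to+\infty$.
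\end{lemma}

\begin{proof}
By Eq.~(\ref{EX}), $E$ has finitely many negative directions. Thus $(X,E)$ is a Pontryagin space, in which $A$ is self-adjoint. The Riesz projection onto the nonreal spectrum is $E$-self-adjoint. Let $X_c$ be its kernel.

The operator $A$ has no real eigenvalue. Zero is excluded by hypothesis. An eigenfunction with real $\omega\ne0$ is square integrable and solves a Helmholtz equation at large $r$. The coefficients differ from the flat ones by $O(1/r)$, with each derivative gaining a factor $1/r$. Such a solution vanishes near infinity \cite{IU,KT}, and then everywhere by unique continuation \cite{Horm}.

By Pontryagin's theorem \cite{Bognar}, a self-adjoint operator on a Pontryagin space with a negative direction has an eigenvector. Hence $E$ is positive on $X_c$. Being nondegenerate, it is equivalent to the squared norm there. So $A|_{X_c}$ is an ordinary self-adjoint operator with continuous spectrum, and the last claim follows from the RAGE theorem \cite{RS}.
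\end{proof}

Let $s$ be any function tending to infinity with $r$ such that the level sets of $t-s$ are spacelike or null at large $r$. In the BH limit we use Eq.~(\ref{defs}). The energy radiated up to retarded time $T$ is
\be
F_T(x)=\lim_{t\to\infty}\int_{s\ge t-T}e_0(\psi(t))\,d\mu\,.
\ee
The limit exists, because for large $t$ the integral is nonnegative and nonincreasing by the dominant energy property of the scalar field. Each $F_T$ is a nonnegative quadratic form. It is nondecreasing in $T$ and obeys $F_T(U(t)x)=F_{T+t}(x)$. The negative part of $e_0$ is at most $m^2\zeta^2|\psi|^2$ and has compact support. Lemma \ref{lem:dec} therefore gives
\be
F_T(x)\le E(x)\qquad\mbox{for }x\in X_c\,.
\label{passive}
\ee

\subsection{Amplification implies growth}

The following inequality is exact and involves no BH limit. We write $\ln^+=\max(\ln,0)$.

\begin{theorem}\label{th:gain}
On a non-marginal object, let $V$ be a finite-dimensional space of solutions which stay bounded in $X$ as $t\to-\infty$. Suppose that $E$ is positive definite on $V$ and that $F_0\le\eta^2E$ on $V$, with $\eta\ge0$. For $T>0$, let $G_1\ge G_2\ge\dots$ be the eigenvalues of $F_T$ relative to $E$ on $V$. Then
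\be
\Gamma_m\ge\frac1{2T}\sum_i\ln^+\frac{G_i}{(1+\eta)^2}\,.
\ee
\end{theorem}

The $G_i$ are the energy gains of independent incoming pulses whose reflections arrive in a window of length $T$. The parameter $\eta$ measures how much arrives early.

\begin{proof}
A solution $v\in V$ has no component in $X_s$, since that component would grow in the past. Thus $v=x+x_c$, where $x\in X_u$ depends linearly on $v$, $x_c\in X_c$ and $E(v)=E(x_c)$. By Eq.~(\ref{passive}),
\be
F_T(v-x)\le E(v)\,.
\label{approx}
\ee

Let $X_0$ be the null space of $F_0$ in $X_u$. Monotonicity gives $U(-t)X_0\subset X_0$ for $t\ge0$. As $X_0$ is finite dimensional, it is invariant for all $t$, and so it is also the null space of $F_T$. On $X_u/X_0$ both forms are positive definite. Let $\varrho_1\ge\varrho_2\ge\dots\ge1$ be the eigenvalues of $F_T$ relative to $F_0$ on this quotient. Since $F_T=F_0\circ U(T)$,
\be
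\prod_i\varrho_i=\left|\det U(T)|_{X_u/X_0}\right|^2\le e^{2\Gamma_mT}\,.
\label{prod}
\ee

Suppose $G_i>(1+\eta)^2$. Take $v$ in the span of the first $i$ eigenvectors, with $E(v)=1$. Assign to $v$ the plane vector
\[
{\bf p}(v)=\Big(\sqrt{F_0(v)},\ \sqrt{F_T(v)-F_0(v)}\Big)\,,
\]
and define ${\bf p}(x)$ in the same way. Both entries are seminorms, so Eq.~(\ref{approx}) gives $|{\bf p}(v)-{\bf p}(x)|\le1$. Since $|{\bf p}(v)|\ge\sqrt{G_i}>1$, we have ${\bf p}(x)\ne0$.

Let $\theta_v$ and $\theta_x$ be the angles of these vectors from the second axis. The distance from ${\bf p}(v)$ to the line spanned by ${\bf p}(x)$ is at most $1$. Therefore
\be
\sqrt{\frac{F_0(x)}{F_T(x)}}=\sin\theta_x\le\sin\theta_v+|\sin(\theta_x-\theta_v)|\le\frac{\eta+1}{\sqrt{G_i}}\,.
\ee
These $x$ span an $i$-dimensional subspace of $X_u/X_0$. The min-max principle gives $\varrho_i\ge G_i/(1+\eta)^2$, and Eq.~(\ref{prod}) completes the proof.
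\end{proof}

\subsection{Lower bound in the black hole limit}

\begin{theorem}\label{th:lower}
For every sequence of objects tending to Kerr with $0<a<M$,
\be
\liminf_{j\to\infty}\Gamma_m(g_j)\ge\Gamma_m^{\rm K}\,.
\ee
\end{theorem}

Until a signal has had time to reach the interior and return, the object must amplify it as the BH does. We apply Theorem \ref{th:gain} to such signals.

Let $p=(p_l(\sigma))$ be a finite collection of smooth functions with compact support in the superradiant band, and put $|p|^2=\sum_l\int|p_l|^2d\sigma$. Define the Kerr solution $\psi_p$ by
\be
\Psi_p=\frac1{\sqrt{4\pi}}\sum_l\int\frac{p_l}{\sigma}\,u_l^{\rm in}S_l\,e^{-i\sigma t}d\sigma\,.
\ee
Insert the asymptotic forms of $u_l^{\rm in}$ and integrate by parts in $\sigma$. For $r_*<0$, $\Psi_p$ decreases rapidly in $|t+r_*|$. For $r_*>0$ it is the sum of an incoming and an outgoing pulse, which decrease rapidly in $|t+r_*|$ and $|t-r_*|$ and have fixed profiles up to $O(1/r)$. Plancherel's theorem then gives
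\be
\lim_{t\to-\infty}H(\psi_p(t))=|p|^2\,,\qquad
F_T(\psi_p)=\int_{-\infty}^T\|O_p(t)\|^2_{L^2(S^2)}\,dt\,,
\label{packet}
\ee
where $O_p(t)=(2\pi)^{-1/2}\sum_l\int{\cal R}_l\,p_lS_l\,e^{-i\sigma t}d\sigma$.

\begin{lemma}\label{lem:trans}
Fix a finite-dimensional space of profiles $p$, and numbers $T,\delta>0$. For large $j$ there are solutions $v_p$ on $g_j$, linear in $p$ and bounded in $X$ as $t\to-\infty$, such that $E(v_p)$, $F_0(v_p)$ and $F_T(v_p)$ differ from $|p|^2$, $F_0(\psi_p)$ and $F_T(\psi_p)$ by at most $\delta|p|^2$.
\end{lemma}

\begin{proof}
We first remove the leading tail of the pulse in Kerr. Let $\Theta$ be a smooth step from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. Let $\psi^R$ be the Kerr solution whose data at $t=-R$ are those of $\psi_p$ multiplied by $\Theta(s-R+L)$. It vanishes where $t\ge-R$ and $t+s\le-L$. The rapid decrease of the pulse and Eq.~(\ref{DRSR}) give, for large $R$ and all $t\ge-R$,
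\be
H(\psi^R-\psi_p)\le\varepsilon(L)|p|^2\,,\qquad H(\partial_t\psi^R)\le C|p|^2\,,
\label{cut}
\ee
where $\varepsilon(L)\to0$ as $L\to\infty$.

Take a weak limit $\hat\psi$ along a sequence $R\to\infty$, simultaneously for a basis of profiles. It vanishes for $t+s\le-L$ and satisfies Eq.~(\ref{cut}) for all $t$. By ellipticity, its first and second derivatives are bounded in $L^2$ on any region $s\ge{\rm const}$, uniformly in $t$.

Now consider ${\cal D}=\{t+s\ge-L,\ t-s\le T\}$. On ${\cal D}$ we have $s\ge|t|-\max(L,T)$. Conditions (b) and (c) therefore give, on the time slices of ${\cal D}$,
\be
\|\Box_{g_j}\hat\psi(t)\|\le o(1)\,(1+|t|)^{-2}|p|\qquad(j\to\infty)\,.
\label{source}
\ee
For large $j$ the boundaries of ${\cal D}$ are spacelike, and $\partial_t+\xi\Phi$ is uniformly timelike on ${\cal D}$. This field is Killing outside $r_1\le r\le r_2$, a shell which ${\cal D}$ meets only during a bounded time interval. By Gronwall's inequality, the inhomogeneous energy estimate holds in ${\cal D}$ with a constant independent of $j$ and of the initial and final times.

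For $t\le(T-L)/2$, let $d$ be the retarded solution of $\Box_{g_j}d=-\Box_{g_j}\hat\psi$ starting from $t=-\infty$. The Duhamel integral converges by Eq.~(\ref{source}), and $d$ is supported in $t+s\ge-L$. Put $v_p=\hat\psi+d$ at these times, and continue $v_p$ as a solution on $g_j$. The rest of ${\cal D}$ lies in the domain of dependence of its slice at $t=(T-L)/2$.

The energy of $v_p-\hat\psi$ on the slices of ${\cal D}$ is therefore $o(1)|p|^2$, uniformly in $t$. The quantities $E$, $F_0$ and $F_T$ are limits of energies on parts of these slices as $t\to\mp\infty$. The lemma follows on choosing $L$ large and then $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
By Sect.~\ref{sec:modes}, we may rescale $\zeta$ slightly in each $g_j$ so that no object is marginal. This can be done so that the sequence still tends to Kerr and $\Gamma_m$ changes by $o(1)$.

Fix a small $\delta>0$, a finite set of multipoles $l$, and finitely many disjoint compact intervals $I$ in the band. Put $d_I=(1-\delta)|I|$. Choose a real smooth $\varphi_I$ supported in $I$ with $\sum_n\varphi_I^2(\sigma+nd_I)=1/d_I$. The functions $\varphi_Ie^{i\sigma t_n}$, with $t_n=2\pi n/d_I$, are then orthonormal. Take the space of profiles spanned by those with $T_0\le t_n\le T-T_0$, in each of the chosen multipoles. For each pair $(l,I)$ there are $n_I=d_IT/2\pi+O(1)$ of them as $T\to\infty$.

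For a given pair, the outputs $O_p$ of the basis profiles are translates by $t_n$ of one Schwartz function. We can thus fix $T_0$, independently of $T$, so that the output energies outside $[0,T]$, summed over the whole basis, are less than $\delta$. By the Cauchy-Schwarz inequality, any profile $p$ in our space has output energy at most $\delta|p|^2$ outside $[0,T]$. Its total output energy is $\sum_l\int(1+Z_{lm})|p_l|^2d\sigma$.

Lemma \ref{lem:trans} now gives, for large $j$,
\be
\big|E(v_p)-|p|^2\big|\le\delta|p|^2\,,\quad F_0(v_p)\le2\delta|p|^2\,,\quad
F_T(v_p)\ge\sum_{l,I}\Big[\min_I(1+Z_{lm})-2\delta\Big]\int_I|p_l|^2d\sigma\,.
\ee
Theorem \ref{th:gain}, with $\eta^2=2\delta/(1-\delta)$, yields
\be
\liminf_j\Gamma_m(g_j)\ge\sum_{l,I}\frac{n_I}{2T}\Big[\min_I\ln(1+Z_{lm})-C\sqrt\delta\Big]\,,
\ee
with $C$ an absolute constant. Let $T\to\infty$ and then $\delta\to0$, so that $n_I/2T\to|I|/4\pi$. The right side becomes a lower Riemann sum for $\Gamma_m^{\rm K}$. Taking the supremum over the intervals and multipoles proves the theorem.
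\end{proof}

\section{Ergoregion instability for corotating interiors}\label{sec:upper}

A sequence tending to Kerr is {\it corotating} if there are constants $\Omega_j$ and a fixed $r_1>r_+$ such that $\partial_t+\Omega_j\Phi$ is causal on $\Sigma_j\setminus\{r>r_1\}$. This covers Kerr with a mirror. It also covers rigidly rotating bodies whose corotating observers exist everywhere inside $r_1$. The Kerr light cones close up at the horizon, so necessarily $\Omega_j\to\Omega_H$.

Define the distribution of growth over frequency, and its Kerr counterpart, by
\be
\nu_j=\sum_n(\im\omega_n)\,\delta_{\re\omega_n}\,,\qquad
\rho_m(\sigma)=\frac1{4\pi}\sum_{l\ge m}\ln^+\left[1+Z_{lm}(\sigma)\right]\,.
\ee

\begin{theorem}\label{th:sum}
For every corotating sequence tending to Kerr with $0<a<M$, the measures $\nu_j$ converge weakly to $\rho_m(\sigma)d\sigma$, and
\be
\lim_{j\to\infty}\Gamma_m(g_j)=\Gamma_m^{\rm K}<\infty\,,\qquad\lim_{j\to\infty}\max_n\im\omega_n=0\,.
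\ee
\end{theorem}

The proof occupies the rest of this section.

\subsection{Uniform estimates}

Take $r_1$ small enough to serve in the definition of $\xi$ as well. Put $\xi_j=(\Omega_j/\Omega_H)\xi$, extended by $\Omega_j$ into the interior, and $H_j=\int e_{\xi_j}d\mu$. For large $j$ the field $\partial_t+\xi_j\Phi$ is causal everywhere and uniformly timelike on $r\ge r_1$. By Eq.~(\ref{pos}), $H_j$ is positive definite on $X_u$.

\begin{lemma}\label{lem:unif}
The following statements hold on $X_u$.

\noindent{\rm(i)} For large $j$, $H_j(Ax)\le CH_j(x)$.

\noindent{\rm(ii)} On a compact subset of $\mathbb R\times\{r>r_+\}$, each Sobolev norm of $\psi$ is at most $CH_j(x)^{1/2}$ for large $j$. A sequence with $H_j(x_j)\le1$ has a subsequence converging smoothly on compact sets to a Kerr solution with $H(\psi(0))\le1$.

\noindent{\rm(iii)} For any smooth function $Y$ on the sphere and large $R$, this limit satisfies at $t=0$
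\be
\|(\partial_t+\partial_*)\langle Y,\partial_t\Psi\rangle\|_{L^2(r_*>R)}\le C_Y/R\,,
\label{noin}
\ee
where $\langle\cdot,\cdot\rangle$ is the inner product on the sphere.

\noindent{\rm(iv)} Given $y>0$, for large $j$ all $\im\omega_n\le y/2$, and $H_j(x)\le Cy^{-2}H_j((A-\sigma-iy)x)$ for real $\sigma$. The constant does not depend on $\sigma$ or $y$.
\end{lemma}

\begin{proof}
(i) By Eq.~(\ref{balance}), $\int e_{\Omega_j}d\mu$ is conserved. It is finite on $X_u$ and tends to zero in the past, so it vanishes. Subtracting it from $H_j$ cancels the whole interior:
\be
H_j(x)=\int_{r>r_1}(e_{\xi_j}-e_{\Omega_j})\,d\mu\le C\int_{r>r_1}\left(|\psi||D_{\xi_j}\psi|+|\psi|^2\right)d\mu\,.
\ee
Since $\|D_{\xi_j}\psi\|^2\le H_j(x)$, it follows that $H_j(x)\le C\|\psi\|^2_{L^2(r>r_1)}$. Apply this to $\partial_t\psi$. Because $\xi_j$ vanishes for $r\ge r_2$, we have $\|\partial_t\psi\|^2_{L^2(r>r_1)}\le CH_j(x)$, which proves (i).

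(ii) Part (i) bounds all time derivatives, and ellipticity bounds the space derivatives. The rest follows from compactness and Fatou's lemma.

(iii) Work on $g_j$, in the region $t\le0$, $s\ge R/2+|t|$. It lies in the past domain of dependence of $s\ge R/2$, and $e_0$ is positive there. By (i), the energies of $\psi$, $\partial_t\psi$ and $\partial_t^2\psi$ on its slices are bounded. Ellipticity then bounds the second derivatives of $\partial_t\psi$ on $r_*\ge R+|t|$.

Put $P=\langle Y,\partial_t\Psi\rangle$. Use Eq.~(\ref{kerr}) and condition (c), moving the angular Laplacian onto $Y$. This gives
\[
\|(\partial_t-\partial_*)(\partial_t+\partial_*)P\|_{L^2(r_*>R+|t|)}\le C_Y(R+|t|)^{-2}\,.
\]
Integrate along the lines $t+r_*={\rm const}$ from $t=-\infty$, where solutions in $X_u$ vanish. The result is Eq.~(\ref{noin}) on $g_j$, and it passes to the limit.

(iv) By Eq.~(\ref{balance}), $dH_j/dt$ is an integral over the fixed shell $r_1\le r\le r_2$. Let $H_j(x_j)=1$ and pass to a limit as in (ii). Then, locally uniformly in $t\ge0$,
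\[
H_j(U(t)x_j)\to1+H(\psi(t))-H(\psi(0))\le C_0\,.
\]
So for each $T$ and large $j$, the $H_j$ operator norm obeys $\|U(t)\|^2\le2C_0$ on $[0,T]$. Choose $T$ with $e^{yT}=2C_0$ and iterate. This gives $\|U(t)\|\le\sqrt{2C_0}\,e^{yt/2}$ for all $t\ge0$, and a Laplace transform proves (iv).
\end{proof}

The energy $H_j$ counts radiation which has already left the object, and this would spoil the sharp constant. We therefore give that radiation a small weight. For $0<\vartheta\le1$, let $w(r)$ decrease smoothly from $1$ on $r\le r_2$ to $\vartheta$ on $r\ge2r_2$. Put
\be
H_j^\vartheta=\int w\,e_{\xi_j}d\mu\,,\qquad B_j=\frac d{dt}H_j^\vartheta\Big|_{t=0}\,,
\ee
so that $\vartheta H_j\le H_j^\vartheta\le H_j$. Constants may now depend on $\vartheta$. By Eq.~(\ref{balance}), the form $B_j$ involves only $\psi$ and its first derivatives on the shell ${\cal K}=\{r_1\le r\le2r_2\}$. It converges to the corresponding Kerr form $B$.

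We shall use one compactness fact twice. Suppose a positive form bounds the squared Sobolev norms of order four of $\psi$ and $\partial_t\psi$ on ${\cal K}$. Then the eigenvalues $\beta_1\ge\beta_2\ge\dots$ of $B_j$ relative to that form satisfy
\be
\beta_i\le Ci^{-2}\,.
\label{decay}
\ee
This follows from min-max, since in three dimensions the embedding of the Sobolev space of order four into that of order one has singular values $O(1/i)$.

Apply this first to $H_j^\vartheta$. The trace of $B_j$ relative to $H_j^\vartheta$ is the derivative of $\ln|\det U(t)|^2$ on $X_u$, which is $2\Gamma_m$. Lemma \ref{lem:unif} therefore gives
\be
\Gamma_m(g_j)\le C\,,\qquad|\omega_n|\le C\,,\qquad\max_n\im\omega_n\to0\,.
\label{apriori}
\ee

\subsection{The real-frequency limit}

For $\omega=\sigma+iy$ with $y>0$, define on $X_u$ the form
\be
{\cal G}_j(x)=\frac1{2y}H_j^\vartheta\big((A-\omega)x\big)\,.
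\ee
Let ${\cal G}_j(x_j)\le1$. By Lemma \ref{lem:unif}, along a subsequence $x_j$ and $(A-\omega)x_j$ converge to Kerr solutions $\psi_y$ and $f_y=(i\partial_t-\omega)\psi_y$. At $t=0$ they satisfy, for all $n\ge0$,
\be
H^\vartheta(f_y)\le2y\,,\qquad H(\partial_t^nf_y)\le C_ny\,,\qquad H(\partial_t^n\psi_y)\le C_n/y\,.
\label{sizes}
\ee

\begin{lemma}\label{lem:lap}
On compact subsets of $\{t\ge0,\ r>r_+\}$, each Sobolev norm of $\psi_y$ is bounded independently of $\sigma$, $y$ and the sequence $x_j$. Fix $\sigma$ with $\sigma k\ne0$. Then every limit of such solutions as $y\to0$ has the form
\be
\Psi=\frac{e^{-i\sigma t}}{\sqrt2\,|k|}\sum_lc_l\,u_l^{\rm up}S_l\,,\qquad\sum_l|c_l|^2\le1\,,
\label{limitform}
\ee
and
\be
B(\psi)=\Big(1-\frac{\vartheta\sigma}k\Big)\sum_lZ_{lm}|c_l|^2\,.
\label{Bform}
\ee
\end{lemma}

\begin{proof}
Since $\psi_y$ stays bounded as $t\to\infty$,
\[
\partial_t^n\psi_y(t)=i\int_0^\infty e^{i\omega t'}\partial_t^nf_y(t+t')\,dt'\,.
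\]
The Cauchy-Schwarz inequality and Eqs.~(\ref{DRSR}) and (\ref{sizes}) bound its local $L^2$ norm by $(2y)^{-1/2}(Cy)^{1/2}$. Ellipticity gives the first claim. As $y\to0$ we have $f_y\to0$ locally. So any limit has frequency $\sigma$, and its components $u_l=\langle S_l,\Psi(0)\rangle$ solve the radial equation. It remains to find their behavior at the two ends.

\medskip\noindent{\it Near the horizon.} Put $D=\partial_t+im\Omega_H$ and $k_y=k+iy$. Let $u=\langle S_l,\Psi_y\rangle$ and $q=\langle S_l,\sqrt bf_y\rangle$, evaluated at $t=0$. The relation $Du=-ik_yu-iq$ implies $D^2u=-k_y^2u-k_yq-iDq$.

On $r_*<0$, every term of Eq.~(\ref{kerr}) other than $D^2\Psi-\Psi''$ carries a factor $O(\Delta)$. In those terms we replace $\partial_t$ by $-i\sigma$. The error involves $(\partial_t+i\sigma)\psi_y=y\psi_y-if_y$ and its time derivative, whose energies are $O(y)$. By Eq.~(\ref{Hequiv}), the error is $O(\sqrt y)$ in $L^1(dr_*)$. Thus
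\be
u''+(Q_l+k_y^2-k^2)u=-k_yq-iDq+O_{L^1}(\sqrt y)\,.
\label{ode}
\ee
Let $\chi=e^{-ikr_*}[1+O(\Delta)]$ solve the radial equation, and put $\chi_y=\chi e^{yr_*}$. Then
\[
\chi_y'+ik_y\chi_y=O(\Delta)\,,\qquad
\chi_y''+(Q_l+k_y^2-k^2)\chi_y=2y(\chi'+ik\chi)e^{yr_*}=O(y\Delta)\,.
\]
Multiply Eq.~(\ref{ode}) by $\chi_y$ and integrate by parts over $r_*<0$. The factor $e^{yr_*}$ removes the boundary terms at $-\infty$. Using Eq.~(\ref{sizes}) and the local bounds, we find
\be
(\chi u'-\chi'u)(0)=-i\int_{-\infty}^0\chi_y\,(D-\partial_*)q\,dr_*+O(\sqrt y)\,.
\label{green}
\ee
For fixed $R$, the interval $[-R,0]$ contributes $O(\sqrt y)$. Also $\int_{-\infty}^0|\chi_y|^2dr_*=[1+o(1)]/2y$.

Define $c_l$ so that the coefficient of $e^{ikr_*}$ in $u_l$ at the horizon is $c_l/(\sqrt2|k|)$. The squared modulus of the left side of Eq.~(\ref{green}) tends to $2|c_l|^2$. The inequalities of Cauchy-Schwarz and Bessel give
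\[
2\sum_l|c_l|^2\le\limsup_{y\to0}\frac1{2y}\int_{r_*<-R}\big|(D-\partial_*)(\sqrt bf_y)\big|^2dr_*\,dS\,.
\]
By the remark after Eq.~(\ref{Hequiv}), the integral is at most $[2+o(1)]H^\vartheta(f_y)$ as $R\to\infty$. Hence $\sum_l|c_l|^2\le1$.

\medskip\noindent{\it Near infinity.} Repeat the computation on $r_*>0$ for the pair $\partial_t\psi_y$, $\partial_tf_y$. Now $u=\langle S_l,\partial_t\Psi_y\rangle$ and $q=\langle S_l,\sqrt b\,\partial_tf_y\rangle$ have $L^2$ norms $O(y^{-1/2})$ and $O(y^{1/2})$. The lower-order terms of Eq.~(\ref{kerr}) carry a factor $O(r^{-2})$. So Eq.~(\ref{ode}) holds with $D,k,k_y$ replaced by $\partial_t,\sigma,\omega$.

Take the radial solution $\chi=e^{i\sigma r_*}[1+O(1/r)]$ and $\chi_y=\chi e^{-yr_*}$. Since $\chi'-i\sigma\chi=O(1/r)$ is square integrable, the same steps give
\[
(\chi u'-\chi'u)(0)=i\int_R^\infty\chi_y\,(\partial_t+\partial_*)q\,dr_*+O(\sqrt y)\,.
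\]
Equation (\ref{noin}), applied to $f_y$, bounds the integral by $Cy^{-1/2}\cdot Cy^{1/2}/R$. Let $y\to0$ and then $R\to\infty$. The Wronskian of $\chi$ and $-i\sigma u_l$ vanishes, so $u_l$ is a multiple of $u_l^{\rm up}$. This proves Eq.~(\ref{limitform}).

\medskip
Finally, the flux ${\cal J}=2\int\im(\bar\Psi\Psi')\,dS$ does not depend on $r$. By Eq.~(\ref{wronsk}) it equals $-k^{-1}\sum_lZ_{lm}|c_l|^2$. Equation (\ref{balance}) gives
\[
B=-{\cal J}\int(m\xi'-\sigma w')\,dr_*=(\vartheta\sigma-k){\cal J}\,,
\]
which is Eq.~(\ref{Bform}).
\end{proof}

\subsection{The sum rule}

By Eq.~(\ref{apriori}), every subsequence of $\nu_j$ has a further subsequence converging weakly, without loss of mass, to a measure $\nu$. We must identify $\nu$.

Since $B_j(x)=2\im H_j^\vartheta(x,Ax)$, expanding the squares gives
\be
H_j^\vartheta\big((A-\bar\omega)x\big)=H_j^\vartheta\big((A-\omega)x\big)+2yB_j(x)\,.
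\ee
Let $\beta_i$ now denote the eigenvalues of $B_j$ relative to ${\cal G}_j$. Taking determinants on $X_u$, we obtain
\be
\sum_n\ln\left(1+\frac{4y\im\omega_n}{|\omega-\omega_n|^2}\right)
=\ln\left|\frac{\det(A-\bar\omega)}{\det(A-\omega)}\right|^2
=\sum_i\ln(1+\beta_i)\,.
\label{det}
\ee
By Eq.~(\ref{apriori}), the left side tends to $4\pi{\cal P}(\sigma,y)$, where
\[
{\cal P}(\sigma,y)=\frac1\pi\int\frac{y\,d\nu(\sigma')}{(\sigma-\sigma')^2+y^2}
\]
is the Poisson integral of $\nu$.

For each $\omega$ and large $j$, the form $C{\cal G}_j$ bounds the squared Sobolev norms of order four on ${\cal K}$, with $C$ independent of $\omega$. Otherwise a sequence with ${\cal G}_j(x_j)=1$ would have a limit violating the first claim of Lemma \ref{lem:lap}. So Eq.~(\ref{decay}) applies. Put $\hat\beta_i(y)=\limsup_j\max(\beta_i,0)$, with $\beta_i=0$ for $i>N_m$. Then
\be
4\pi{\cal P}(\sigma,y)\le\sum_i\ln[1+\hat\beta_i(y)]\,,\qquad\hat\beta_i(y)\le Ci^{-2}\,.
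\label{poisson}
\ee
In particular ${\cal P}$ is bounded. Hence $\nu$ has a bounded density, equal almost everywhere to $\lim_{y\to0}{\cal P}(\sigma,y)$.

Fix $\sigma$ with $\sigma k\ne0$, and suppose that $\hat\beta_i(y)>\beta>0$ along a sequence $y\to0$. Take the first $i$ eigenvectors, orthonormal for ${\cal G}_j$. Pass to subsequential limits, first in $j$ and then in $y$. Lemma \ref{lem:lap}, applied to their linear combinations, gives a linear map $d\mapsto(c_l)$ on $\mathbb C^i$ with
\[
\sum_l|c_l|^2\le|d|^2\,,\qquad\Big(1-\frac{\vartheta\sigma}k\Big)\sum_lZ_{lm}|c_l|^2\ge\beta|d|^2\,.
\]
At least $i$ of the numbers $(1-\vartheta\sigma/k)Z_{lm}$ must then be $\ge\beta$. If there were fewer, some $d\ne0$ would make the corresponding $c_l$ vanish, and the two inequalities would conflict. Dominated convergence in Eq.~(\ref{poisson}) now yields
\be
\limsup_{y\to0}4\pi{\cal P}(\sigma,y)\le\sum_l\ln\Big(1+\max\big\{0,(1-\vartheta\sigma/k)Z_{lm}\big\}\Big)\,.
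\ee
Outside the band, the right side vanishes for small $\vartheta$. Inside the band, it is at most $(1+\vartheta\sigma/|k|)\,4\pi\rho_m(\sigma)$. The measure $\nu$ does not depend on $\vartheta$, so its density is at most $\rho_m$.

On the other hand, the mass of $\nu$ is finite, and by Theorem \ref{th:lower} it is at least $\int\rho_m\,d\sigma$. Therefore $\nu=\rho_m\,d\sigma$. This completes the proof of Theorem \ref{th:sum}. \hfill$\square$

\section{Instability timescales}\label{sec:time}

\subsection{Size of the total growth rate}

Kerr with a mirror is a corotating sequence, so $\Gamma_m^{\rm K}$ is finite for all $0<a<M$. Since Theorem \ref{th:lower} holds for every sequence, it has a uniform version. Given $a/M$, $m$ and $\delta>0$, there is an $\epsilon>0$ such that every object which equals Kerr outside $r_+(1+\epsilon)$ has
\be
\Gamma_m\ge(1-\delta)\Gamma_m^{\rm K}\,.
\ee
The same $\epsilon$ works for all interiors.

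For orientation, $\Gamma_1^{\rm K}$ can be estimated at small spin. Starobinsky's matched-asymptotic formula \cite{Staro} gives $Z_{11}\simeq\frac{16}9M^4\sigma^3(\Omega_H-\sigma)$. Keeping this term alone,
\be
M\Gamma_1^{\rm K}\simeq\frac{(M\Omega_H)^5}{45\pi}\simeq7\times10^{-6}\,(a/M)^5\,.
\ee
This estimate is not part of the theorems, in which $Z_{lm}$ is the exact amplification factor.

\subsection{The fastest mode}

The instability timescale $\tau=1/\max_n\im\omega_n$ satisfies $\tau\le N_m/\Gamma_m$. In this bound the interior enters, asymptotically, only through the number of modes which share the total rate. That number can be bounded by the redshift.

Suppose $\Sigma=\mathbb R^3$, with $\Phi$ the usual rotation, and that for some constants $\Lambda$ and $z$,
\be
\Lambda^{-1}\delta_{ik}\le h_{ik}\le\Lambda\delta_{ik}\,,\qquad
|\zeta|\le\frac{\Lambda M^2}{(M+|{\bf x}|)^3}\,,\qquad\alpha\ge\frac1{1+z}\,.
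\label{class}
\ee
On $X_u$, the condition $E=0$ reads
\be
\|\alpha\nabla\psi\|^2-m^2\|\zeta\psi\|^2=-\|\partial_t\psi\|^2\,.
\label{static}
\ee
Thus $\psi(0)=0$ implies $x=0$. Applying this to $Ax$ shows that $\partial_t\psi(0)\ne0$ whenever $x\ne0$. So the left side of Eq.~(\ref{static}) is negative definite on a space of dimension $N_m$. By Eq.~(\ref{class}), the same is true of the form of the flat operator $-\nabla^2-W$, where
\[
W=\frac{\kappa^2M^4}{(M+|{\bf x}|)^6}\,,\qquad\kappa=C_\Lambda m(1+z)\,.
\]
Since $|{\bf x}|^2W\le\kappa^2$, only multipoles $m\le l<\kappa$ have bound states. For a monotone potential, the Calogero-Cohn bound \cite{Calogero} allows each of them at most $(2/\pi)\int_0^\infty\sqrt W\,d|{\bf x}|=\kappa/\pi$ states. Hence $N_m\le\kappa^2/\pi$.

Along any sequence which tends to Kerr and satisfies Eq.~(\ref{class}) with fixed $\Lambda$, Theorem \ref{th:lower} therefore gives, for large $j$,
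\be
\tau\le C'_\Lambda\,\frac{m^2(1+z_j)^2}{\Gamma_m^{\rm K}}\,.
\ee
Corotation is not needed here. Within this class, the timescale at fixed $m$ grows at most quadratically with the maximum redshift. We do not claim that the exponent is optimal.

\section{Discussion}\label{sec:disc}

A horizonless object that imitates a rotating BH must amplify waves as the BH does, for as long as causality hides its interior. If it cannot absorb, this amplification requires unstable modes whose growth rates add up to at least $\Gamma_m^{\rm K}$ in the limit. For corotating interiors they add up to exactly this value. The model computations of Ref.~\cite{CPCC} are thereby extended, in the BH limit, to a quantitative statement for all interiors, all $m\ge1$ and all spins $0<a<M$. No threshold such as $J\simeq0.4M^2$ remains.

The results also show why the timescale of a single mode is a poor general measure of the instability. By Theorem \ref{th:sum}, at fixed $m$ it diverges in the BH limit for every corotating object. The decrease of $\tau$ with compactness reported in Ref.~\cite{CPCC} therefore cannot continue all the way to that limit. The growth is instead spread over more and more modes, with a fixed total and a fixed frequency distribution.

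The scope of the theorems is limited in three ways. First, they concern a linear, massless scalar field without absorption, and absorption is known to be able to quench the instability \cite{MPF,MCDP}. Second, Theorems \ref{th:lower} and \ref{th:sum} give no rate of convergence. For objects far from Kerr, such as the boson stars of Refs.~\cite{CPCC,Siemonsen}, only Theorem \ref{th:gain} applies. Third, equality is proved only for corotating interiors.

We expect the same sum rule to hold for electromagnetic and gravitational perturbations, with their larger amplification factors, but we have not proved it. The gravitational case would require a conserved energy with finitely many negative directions for the coupled perturbations of matter and geometry.

\end{document}
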